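\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\eps{\varepsilon}
\def\p{\partial}
\def\dbar{\bar\partial}
\def\reals{{\mathbb R}}
\def\complex{{\mathbb C}}
\def\scriptm{{\mathcal M}}
\def\scripto{{\mathcal O}}
\def\scriptd{{\mathcal D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The exact rate of decay of Bergman kernels]
{The exact rate of off-diagonal decay \\ for Bergman kernels of positive line bundles \\ with nonanalytic metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The worst-case rate of off-diagonal decay of the Bergman kernels of high powers $L^\lambda$ of a positive line bundle is determined, together with its leading constant, for metrics of regularity ranging from $C^2$ to the quasianalytic classes. For $C^k$ metrics with $k>2$ the bound is $\exp(-(1-o(1))\sqrt{(k-2)\lambda\log\lambda}\,\rho)$, where $\rho$ is the K\"ahler distance. In every class the bound is attained, on every polarized manifold. Exponential decay is shown to hold for certain smooth metrics which are not real analytic, contrary to a conjecture of Zelditch.
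\end{abstract}

\maketitle

\section{Introduction}

\subsection{The setting}
Let $L$ be a holomorphic line bundle over a compact connected complex manifold $X$ of dimension $n$. A Hermitian metric on $L$ is described by its local weights $\phi$, a holomorphic frame having squared length $e^{-\phi}$. All metrics are assumed to be $C^2$ and to have positive curvature. Lengths of tangent vectors, gradients, and the distance $\rho(z,z')$ refer to the K\"ahler metric $|v|^2=\sum\phi_{j\bar k}v_j\bar v_k$, whose volume form is denoted by $dV_\phi$.

Let $dV$ be a continuous positive volume form. The Bergman kernel $B_\lambda(z,z')$ is the kernel of the orthogonal projection of $L^2(X,L^\lambda;dV)$ onto the holomorphic sections. With these conventions the model weight $|z|^2$ on $\complex^n$ has $|B_\lambda|=(\lambda/\pi)^ne^{-\lambda\rho^2/2}$.

The basic off-diagonal bound is $C\lambda^ne^{-c\sqrt\lambda\rho}$; see \cite{bob,christweighted,delin,lindholm}. For $C^\infty$ data and $\rho\ge\delta>0$, Christ \cite{christupper} improved this to $e^{-h(\lambda)\sqrt{\lambda\log\lambda}}$, where $h\to\infty$, and his examples \cite{christcounter} show that no one function $h$ serves for all metrics. He also obtained $e^{-c\sqrt{k\lambda\log\lambda}}$ for $C^k$ metrics with $k$ large, and asked whether this dependence on $k$ is optimal. A version for $C^{2,\alpha}$ metrics is stated in \cite{christupper} without proof.

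The strongest subsequent upper bounds known to us are those of Hezari and Xu \cite{hezarixu}, who made Christ's argument quantitative in Denjoy--Carleman classes. For the Gevrey class of order $s$ they obtain $C\lambda^n\exp(-c\lambda^{s/(2s-1)}\rho)$, with an unspecified $c>0$. Matching lower bounds do not appear to have been known in these classes. Expansions near the diagonal are studied in \cite{BBS} for smooth metrics, in \cite{xiongxu} for Gevrey metrics, and in \cite{deleporte,RSV} for analytic metrics.

\subsection{The exact rate of decay}
Fix a finite atlas of coordinate balls, each relatively compact in a larger chart over which $L$ is trivialized. Let $D_v$ denote differentiation along a constant real vector $v$ in a chart. We consider two kinds of function classes, and attach to each a function $E(r)$ which measures the Taylor remainder at radius $r$.

\smallskip\noindent
(F) \emph{Finite smoothness.} Let $m\ge0$ be an integer and $\omega\not\equiv0$ a concave modulus of continuity with $\omega(1)\le1$. The class is $C^{m,\omega}$, and $E(r)=r^m\omega(r)$.

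\smallskip\noindent
(S) \emph{Infinite smoothness.} Let $(M_k)$ be logarithmically convex, with $M_0=1$ and $M_k^{1/k}\to\infty$. A function $F$ belongs to the class if for every $A>1$ there exists $C$ such that
\begin{equation}\label{classS}
|D_v^kF(x)|\le CA^k\,k!\,M_k\,|v|^k\quad\text{for all $k,x,v$},
\end{equation}
where $|v|$ is the K\"ahler length at $x$. Here $E(r)=\inf_kM_kr^k$.

\smallskip
We say that $(\phi,dV)$ \emph{is of class $E$} if, in each chart, the second partial derivatives of $\phi$ and the density of $dV$ belong to the class in question. The classes are algebras, so the condition on the density is redundant when $dV=dV_\phi$. Every pair belongs to some class (F), and every smooth pair to some class (S). Put $H=\log(1/E)$ and
\begin{equation}\label{mudef}
\mu=\mu(\lambda)=\inf_{0<r\le1}\Big(2\lambda r+\sqrt{2\lambda H(r)}\Big).
\end{equation}

\begin{theorem}\label{thm:main}
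Let $(\phi,dV)$ be of class $E$. For each $\eta>0$ there exist $C,\Lambda<\infty$ such that for all $\lambda\ge\Lambda$ and all $z,z'\in X$, with $\rho=\rho(z,z')$,
\[
|B_\lambda(z,z')|\le C\lambda^n
\begin{cases}
\exp\big(-(1-\eta)\lambda\rho^2/2\big)&\text{if }\rho\le\mu/\lambda,\\[2pt]
\exp\big(-(1-\eta)(\mu\rho-\mu^2/2\lambda)\big)&\text{if }\rho\ge\mu/\lambda.
\end{cases}
\]
In particular, $|B_\lambda(z,z')|\le e^{-(1-o(1))\mu(\lambda)\rho(z,z')}$, uniformly for $\rho$ bounded away from $0$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $X$, $L$ and the class $E$ be arbitrary. Let $dV$ be either a fixed real analytic volume form or $dV_\phi$. There is a $C^2$ dense set of positively curved metrics $\phi$, with $(\phi,dV)$ of class $E$, for each of which
\begin{equation}\label{exact}
\limsup_{\lambda\to\infty}\frac{\log|B_\lambda(z,z')|}{\mu(\lambda)}=-\rho(z,z')
\end{equation}
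for all $(z,z')$ in a dense $G_\delta$ subset of $X\times X$.
\end{theorem}

Thus neither the order of $\mu$ nor its leading constant can be improved. Here are some values.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{l|l}
\text{regularity}&\mu(\lambda)\text{ is asymptotic to}\\ \hline
\phi\in C^{2,\omega}&\sqrt{2\lambda\log(1/\omega(\lambda^{-1/2}))}\\
\phi\in C^k,\ k>2\text{ real}&\sqrt{(k-2)\lambda\log\lambda}\\
M_k=a^kk!^{s-1},\ s>1&2(2s-1)\big(8^{s-1}(s-1)^{s-1}a\big)^{-1/(2s-1)}\lambda^{s/(2s-1)}\\
M_k=(\log(k+e))^k&2\lambda/\log\lambda
\end{array}
\]
The second line, applied for every $k$, recovers the main theorem of \cite{christupper}. It also answers the question raised there about $C^k$ metrics, and proves the $C^{2,\alpha}$ claim. The last two lines show that the orders of decay found in \cite{hezarixu} for these classes are optimal.

\subsection{Orientation}
The proofs in \cite{christupper,hezarixu} estimate the Green kernel of the Kodaira Laplacian by means of analytic hypoellipticity, and then sum a Neumann series. We use neither. In the spirit of Agmon estimates, we multiply $|B_\lambda(\cdot,z)|$ by a weight $e^{\nu\psi}$. At a point where the product is maximal, we test the kernel against one peak section. The resulting integral is evaluated by shifting $\reals^{2n}$ by an imaginary vector of length about $\nu/2\lambda$, and the error in the shift is small when $\nu\le(1-\eta)\mu$. The deformation of contours is borrowed from Sj\"ostrand's analytic microlocal analysis \cite{sjostrand}; see also \cite{BBS}. The almost holomorphic extensions are those of Dyn'kin \cite{dynkin}.

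For the lower bound we add to an analytic metric a small term which oscillates in a direction transverse to a geodesic. If the kernel then decayed too quickly along the geodesic, the same integrals would compute the logarithm of the weighted maximum as a function of $\nu$. That function is convex, but the computed one is not.

\section{Variants}

Zelditch asked which behavior is typical; see \cite{christupper}. In the sense of category, the slowest possible decay is typical.

\begin{theorem}\label{thm:generic}
Let $dV$ be either a fixed $C^\infty$ volume form or $dV_\phi$.

{\rm(i)} Let $k\ge3$ be an integer. For a residual set of positively curved $C^k$ metrics, \eqref{exact} holds with $\mu=\sqrt{(k-2)\lambda\log\lambda}$ on a dense $G_\delta$ set of pairs.

{\rm(ii)} Let $h(\lambda)\to\infty$. For a residual set of positively curved $C^\infty$ metrics, $\limsup_\lambda e^{h(\lambda)\sqrt{\lambda\log\lambda}}|B_\lambda(z,z')|=\infty$ on a dense $G_\delta$ set of pairs.
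\end{theorem}

Say that $B_\lambda$ \emph{decays exponentially} if for every $\delta>0$ there is $c>0$ such that $|B_\lambda|\le e^{-c\lambda}$ on $\{\rho\ge\delta\}$ for all large $\lambda$. Zelditch conjectured that this happens only when $\phi$ is real analytic. The conjecture is recorded in \cite{christzelditch}, where it is proved for weights on $\complex^n$ that depend only on $\Re z$; see also \cite{zelditch}. It is false in general.

\begin{theorem}\label{thm:zelditch}
Let $S$ be the set of points at which $\phi$ or $dV$ fails to be real analytic. If two distinct points do not lie in a common connected component of $S$, then there is $c>0$ such that $|B_\lambda|\le e^{-c\lambda}$ in a neighborhood of this pair, for all large $\lambda$.

Let $dV$ be real analytic or equal to $dV_\phi$. For every compact totally disconnected $S\subset X$ there is a $C^\infty$ metric which is real analytic precisely on $X\setminus S$, and whose Bergman kernels decay exponentially.
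\end{theorem}

An explicit example on $\complex{\mathbb P}^1$ is $\phi=\log(1+|z|^2)+\alpha e^{-1/|z|^2}$, with $\alpha>0$ small. The set $S$ may also be a Cantor set of nearly full volume. We do not know whether exponential decay forces analyticity on a dense open set.

\section{Normalized coordinates and weighted maxima}\label{sec:frame}

\subsection{The size of $\mu$}
Since $H$ is nonincreasing, for every $r\in(0,1]$
\[
\min\big(2\lambda r,\sqrt{2\lambda H(r)}\big)\le\mu\le2\lambda r+\sqrt{2\lambda H(r)}.
\]
Taking $r$ fixed and small gives
\begin{equation}\label{musize}
\mu/\sqrt\lambda\to\infty,\qquad\mu/\lambda\to0.
\end{equation}
In case (S), $E(r)=O(r^j)$ for every $j$, and the choice $r=\lambda^{-1/4}$ gives
\begin{equation}\label{muS}
\mu^2/(\lambda\log\lambda)\to\infty.
\end{equation}
In case (F), $E(Kr)\le K^{m+1}E(r)$ for $K\ge1$. The choices $r=\lambda^{-1/2}$ and $r=\lambda^{-1/2}H(\lambda^{-1/2})$ then show that $\mu\sim\sqrt{2\lambda H(\lambda^{-1/2})}$. This gives the first two lines of the table. The other two follow from $H(r)\sim(s-1)(ar)^{-1/(s-1)}$ and $\log H(r)\sim1/r$, respectively.

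\subsection{Test sections}
Write $\ip yb=\sum y_j\bar b_j$. Given $x\in X$, make a complex affine change of coordinates in a chart of the atlas, and multiply the frame by the exponential of a holomorphic quadratic polynomial, so that $x$ is the origin and
\[
\phi(y)=|y|^2+f(y),\qquad dV=a_0\,a(y)\,dy.
\]
Here $f$ vanishes at $0$ together with its derivatives of order at most two, $a(0)=1$, and $a_0$ is comparable to $1$. We call these \emph{normalized coordinates}. All estimates will be uniform in $x$.

Let $0<\delta<10^{-2}$. Take $R>0$ so small that $|f|\le\delta|y|^2$ and $|a-1|\le\delta$ for $|y|\le3R$. Fix a smooth function $0\le\chi\le1$ supported in $|y|\le R$ and equal to $1$ for $|y|\le R/2$. The symbol $C_0$ denotes constants depending only on $n$. Other constants may depend on $\delta$, $R$ and the data, but not on $\lambda$. The pointwise norm of a section $u$ is $|u|_\phi=|u|e^{-\lambda\phi/2}$.

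Let $P$ be a continuous function, possibly depending on $\lambda$, with $\frac12\le P\le2$. In the upper bounds $P\equiv1$. Fix $z\in X$, and let $u$ be the holomorphic section obtained by applying the Bergman kernel of $(\phi,P\,dV)$, with second variable $z$, to a unit vector of $L^\lambda_z$.

\begin{lemma}\label{lemma:test}
For large $\lambda$, $|u|_\phi\le C\lambda^n$. In normalized coordinates at any point, for $|q|\le R/100$,
\[
\Big|\int\chi\,u\,e^{\lambda\ip qy-\lambda\phi}P\,dV\Big|
=\chi(z)\big|e^{\lambda\ip zq-\lambda\phi(z)/2}\big|+O(e^{-\lambda R^2/50}).
\]
\end{lemma}

\begin{proof}
By the mean value inequality in normalized coordinates, the squared norm of a holomorphic section at a point is at most $C\lambda^n$ times its integral over the ball of radius $\lambda^{-1/2}$ about that point. This gives the first assertion.

The section $g=\chi e^{\lambda\ip yq}$ is holomorphic for $|y|<R/2$, and $|g|_\phi+|\dbar g|_\phi=O(e^{-\lambda R^2/40})$ for $|y|\ge R/4$. Let $G$ be its Bergman projection. H\"ormander's estimate for positive line bundles \cite{demailly,hormander} states that $\|G-g\|_{L^2}\le C\|\dbar g\|_{L^2}$ for large $\lambda$. The left side of the asserted formula equals $|G(z)|_\phi$. Apply the mean value inequality at $z$, to $G-g$ if $|z|\le R/3$ and to $G$ otherwise.
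\end{proof}

\subsection{Weighted maxima}
Let $\psi$ be a smooth real function on $X$ with $\psi(z)=0$, let $\nu\ge0$, and set
\[
\scriptm=\max_X|u|_\phi\,e^{\nu\psi}.
\]
Assume that $\nu/\lambda$ is sufficiently small in terms of $\delta$, $R$, the oscillation of $\psi$, and the bounds for its first two derivatives. In normalized coordinates at $x$ put
\[
b=\lambda^{-1}\nu\nabla\psi(x)\in\complex^n,\qquad
U(y)=\scriptm^{-1}e^{\nu\psi(x)}e^{\lambda\ip yb}u(y).
\]
Since
\begin{equation}\label{psitaylor}
\big|\nu\psi(y)-\nu\psi(x)-\lambda\Re\ip yb\big|\le\tfrac12\delta\lambda|y|^2,
\end{equation}
the holomorphic function $U$ satisfies
\begin{equation}\label{Ubound}
|U(y)|\le e^{(\frac12+\delta)\lambda|y|^2}\quad\text{for }|y|\le2R.
\end{equation}
Moreover $|U(0)|=1$ if the maximum is attained at $x$. Define
\[
I(b,q;f,a)=\Big(\frac\lambda\pi\Big)^n\int\chi\,U\,e^{-\lambda[\ip yb-\ip qy+|y|^2+f(y)]}\,a(y)\,dy.
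\]
The integral in Lemma~\ref{lemma:test} equals $\pi^na_0\lambda^{-n}\scriptm e^{-\nu\psi(x)}I(b,q;f,Pa)$. Use \eqref{psitaylor} with $y=z$, and maximize $\Re\ip z{q-b}-(\frac12-\delta)|z|^2$ over $z$, to obtain
\begin{equation}\label{source}
\lambda^{-n}\scriptm\,|I(b,q;f,Pa)|\le C\chi(z)e^{(\frac12+2\delta)\lambda|q-b|^2}+Ce^{-\lambda R^2/100}.
\end{equation}
In the opposite direction, for large $\lambda$,
\begin{equation}\label{sourcelower}
\lambda^{-n}\scriptm\,|I(b,q;f,Pa)|\ge C^{-1}\quad\text{if }x=z.
\end{equation}

\section{A local estimate}

The regularity of the metric enters the upper bounds only through the next proposition. Call a pair $(f,a)$ of complex-valued functions \emph{tame} if $f(0)=0$, $Df(0)=0$, and both functions extend holomorphically to the ball of radius $3R$ in the complexification of $\reals^{2n}$, with $\|D^2f\|\le\delta$ and $|a-1|\le\delta$ there. If the data are real analytic near a compact set and $R$ is small, then normalized coordinates at points of that set produce tame pairs.

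\begin{proposition}\label{prop:local}
Let $0<\eta<1$. If $\delta$ is sufficiently small, and then $R$ is sufficiently small, there exist $\eps_0>0$ and $\Lambda<\infty$ such that the following hold whenever $\lambda\ge\Lambda$, $|b|\le\eps_0$, and $U$ is holomorphic and satisfies \eqref{Ubound}.

{\rm(i)} Suppose either that $(f,a)$ is tame, or that it arises from a given pair $(\phi,dV)$ of class $E$ and $\lambda|b|\le(1-\eta)\mu$. If $|U(0)|=1$, then there exists $q$ with
\[
|q|\le2\delta|b|\quad\text{and}\quad|I(b,q;f,a)|\ge\tfrac12e^{-8\delta\lambda|b|^2}.
\]

{\rm(ii)} Suppose that $(f,1)$ is tame, and that $a$ extends holomorphically to the same ball with $|a|\le1$. If $|b|,|q|\le\eps\le\eps_0$, then
\[
|I(b,q;f,a)|\le C\exp\lambda\big(\tfrac12|q|^2-\Re\ip qb+C_0\delta\eps^2\big).
\]
\end{proposition}

The next two sections deduce the theorems from this proposition. It is proved in \S\ref{sec:proof}.

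\section{The local estimate implies the upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0<\eta<1$. There is a finite family of smooth functions with $|\nabla\psi|\le1$ such that each pair $(z,z')$ satisfies
\begin{equation}\label{separate}
\psi(z')-\psi(z)\ge(1-\eta)\rho(z,z')
\end{equation}
for some member of the family. Indeed, near a pair of distinct points a mollification of $(1-\eta/2)\rho(z,\cdot)$ will do. For pairs near $(x,x)$ whose direction is near a unit vector $v$, use $(1-\eta/2)\chi_1\alpha\sin(\Re\ip yv/\alpha)$, where $\chi_1$ is a cutoff function with small support and $\alpha$ is small. Finitely many of these functions suffice, by compactness of $X\times X$ blown up along the diagonal.

Choose $\psi$ satisfying \eqref{separate}, and subtract a constant so that $\psi(z)=0$. Let $0\le\nu\le(1-\eta)\mu$. By \eqref{musize}, $\nu/\lambda$ is small. Let $x$ be a point at which $\scriptm$ is attained. Then $\lambda|b|\le\nu$, so Proposition~\ref{prop:local}(i) and \eqref{source} give
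\begin{equation}\label{maxbound}
\scriptm\le C\lambda^ne^{(\frac12+C_0\delta)\lambda|b|^2}.
\end{equation}
Consequently
\[
|B_\lambda(z',z)|\le C\lambda^n\exp\big(-(1-\eta)\nu\rho+(\tfrac12+C_0\delta)\nu^2/\lambda\big).
\]
Take $\nu=(1-\eta)\nu_0$, where $\nu_0=\min(\lambda\rho,\mu)$. Since $\nu_0^2/\lambda\le2(\nu_0\rho-\nu_0^2/2\lambda)$, the exponent is at most
\[
-(1-\eta)^2(1-2C_0\delta)\big(\nu_0\rho-\nu_0^2/2\lambda\big).
\]
As $\eta$ and $\delta$ are arbitrarily small, this is the required bound. The last assertion of the theorem follows from \eqref{musize}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zelditch}]
Let $z_0,z_0'$ be the two points. They lie in different components of the compact set $S\cup\{z_0,z_0'\}$, which is therefore a disjoint union of two compact sets, one containing each point. Choose a smooth $\psi$ equal to $0$ near the set containing $z_0$, and to $1$ near the other. The data are real analytic near the support of $\nabla\psi$.

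Let $z$ be near $z_0$, let $\nu=\eps\lambda$ with $\eps$ small and fixed, and let $\scriptm$ be attained at $x$. If $\nabla\psi(x)\ne0$, then $(f,a)$ is tame. Otherwise $b=0$, and the second alternative in Proposition~\ref{prop:local}(i) holds, since the data belong to some class (F). In both cases \eqref{maxbound} follows, with $|b|\le\eps\max|\nabla\psi|$. For $z'$ near $z_0'$ we conclude that
\[
|B_\lambda(z',z)|\le C\lambda^n\exp\big(-\eps\lambda+C_0\eps^2\lambda\max|\nabla\psi|^2\big),
\]
which is exponentially small if $\eps$ is small enough.

Now let $S$ be compact and totally disconnected. By Kodaira's theorem, $L$ has a real analytic metric $\phi_0$ of positive curvature, and $X$ embeds real analytically in some $\reals^N$. Take a smooth function on $\reals^N$ which is flat on $S$ and positive elsewhere. Whitney \cite{whitney} proved that a smooth function on an open set can be approximated by real analytic ones so that the error and all of its derivatives decay as rapidly as desired at the boundary. Applying this on $\reals^N\setminus S$ and restricting, we obtain $F\in C^\infty(X)$ which is flat on $S$, and is positive and real analytic elsewhere. As $S$ has no interior, $F$ is analytic at no point of $S$. For small $\alpha>0$ the metric $\phi_0+\alpha F$ has the required properties, by the first part and the compactness of $\{\rho\ge\delta\}$.
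\end{proof}

\section{Lower bounds}

Until the proof of Theorem~\ref{thm:generic}, the volume form is either fixed and real analytic, or is the K\"ahler volume form of the metric under consideration.

\subsection{An oscillatory perturbation}

\begin{proposition}\label{prop:lower}
Let $\phi$ be real analytic, let $z\ne z'$, and let $O'$ be an open neighborhood of $z'$. Let $0<\eta<1$ and $K>1$. There is a real analytic function $\theta:X\to\reals$ with $|\nabla\theta|\le1+\eta$ and the following property. Let $\eps>0$ and $\sigma\in[1/K,K]$ depend on $\lambda$ in such a way that $\eps\to0$ and $\kappa=\lambda\eps^2\to\infty$. Put
\[
t=2\lambda\eps,\qquad c=e^{-\sigma\kappa},\qquad\phi'=\phi-2\lambda^{-1}c\cos(t\theta).
\]
Then for all large $\lambda$ the Bergman kernel of $\phi'$ satisfies
\[
\sup_{O'}|B'_\lambda(\cdot,z)|\ge\exp\big(-(1+\eta)(\tfrac12+\sigma)\lambda\eps\,\rho(z,z')\big).
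\]
\end{proposition}

\begin{proof}
We may assume that $z\notin O'$. Write $\ell=\rho(z,z')$, $\tau_0=\frac12+\sigma$ and $h=\eta/8$. Let $\eta'>0$ be small in terms of $\eta$ and $K$. The constants implicit in $O(\eta')$ will depend only on $K$.

\smallskip\noindent\emph{Step 1: the functions $\theta$ and $\psi$.}
Extend a minimizing unit speed geodesic from $z$ to $z'$ to a slightly longer embedded arc $\gamma$. Let $J$ be the complex structure. Choose a smooth $\theta_0$ with $\theta_0=0$ and $\nabla\theta_0=J\dot\gamma$ along $\gamma$. Let $\chi_1$ be a cutoff function equal to $1$ near $\gamma$ and supported where $|\nabla\theta_0|<1+\eta/2$. For small $\alpha$, the gradient of $\chi_1\alpha\sin(\theta_0/\alpha)$ has length less than $1+\eta$ everywhere, and equals $J\dot\gamma$ along $\gamma$. Let $\theta$ be a close real analytic approximation to this function in $C^2$, and set $\xi=-J\nabla\theta$. The integral curve of $\xi$ through $z$ is then $C^1$ close to $\gamma$, and lies in $O'$ at time $\ell$.

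Take flow box coordinates $(s,\zeta)$ about this curve, in which $\xi=\p_s$, $z=(0,0)$, and $\{s=0\}$ is orthogonal to $\xi$ at $z$. For small $s_0,\zeta_0>0$, we have $\big||\xi|-1\big|<\eta'$ on the box $\{-3s_0<s<\ell,\ |\zeta|<2\zeta_0\}$, and the part of the box where $s\ge\ell-s_0$ lies in $O'$. Let $0\le\chi_2\le1$ be smooth, supported in the box, and equal to $1$ where $-2s_0\le s\le\ell-s_0$ and $|\zeta|\le\zeta_0$. Define
\[
\psi=\chi_2\cdot\big(s-(\ell+2s_0)|\zeta|^2/\zeta_0^2\big)-2s_0(1-\chi_2),
\qquad\Omega=\{\psi\ge-s_0\}\setminus O'.
\]
Then $\psi\le\ell$ on $X$, $\psi(z)=0$, and $|\nabla\psi(z)|=1+O(\eta')$. On $\Omega$,
\begin{equation}\label{tube}
\xi\psi=1\quad\text{and}\quad\big||\xi|-1\big|<\eta'.
\end{equation}

\smallskip\noindent\emph{Step 2: the perturbed measure.}
Let $dV'$ be the volume form belonging to $\phi'$, and write $e^{-\lambda\phi'}dV'=Pe^{-\lambda\phi}dV$. Then $P=e^{2c\cos t\theta}\,dV'/dV$. The last factor is either $1$ or $\det(\phi'_{j\bar k})/\det(\phi_{j\bar k})$, and
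\[
(\phi'-\phi)_{j\bar k}=\frac c\lambda\sum_\pm e^{\pm it\theta}\big(t^2\theta_j\theta_{\bar k}\mp it\theta_{j\bar k}\big),\qquad\frac{t^2}{\lambda}=4\kappa.
\]
Thus $P$ is a power series in the two quantities $\kappa ce^{\pm it\theta}$. Regarded as a function of two independent variables in the unit bidisc, it is holomorphic and uniformly bounded, also for $x$ in a fixed complex neighborhood of $X$. Since $\kappa c\to0$, we have $P\to1$ and $P=\sum_{j\in\mathbb Z}P_je^{ijt\theta}$, where in that neighborhood
\begin{equation}\label{Pj}
|P_j|\le C(\kappa c)^{|j|},\quad P_0=1+o(1),\quad
P_1=c\big(1+\iota\kappa|\nabla\theta|^2+o(1)\big).
\end{equation}
Here $\iota=0$ for a fixed volume form and $\iota=1$ otherwise.

Let $u$ be the section defined in \S\ref{sec:frame} for this $P$, so that $|u|_\phi=(1+o(1))|B'_\lambda(\cdot,z)|$. Let
\[
N(\tau)=\kappa^{-1}\log(\lambda^{-n}\scriptm),\quad\text{where $\scriptm$ is formed with }\nu=\tau\lambda\eps.
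\]
As a supremum of affine functions, $N$ is convex. We consider only $|\tau-\tau_0|\le h$.

Suppose that the conclusion fails for some large $\lambda$. Since $\tau\le(1+\eta)\tau_0$ and $\psi\le\ell$, we then have $|u|_\phi e^{\nu\psi}\le\lambda^n$ on $O'$. The same holds where $\psi<-s_0$, because $|u|_\phi\le C\lambda^n$ and $\nu\to\infty$. Hence either $N(\tau)\le0$, or $\scriptm$ is attained in $\Omega$.

\smallskip\noindent\emph{Step 3: the individual harmonics.}
Use normalized coordinates at a point $x\in\Omega$, and put $p=\eps\xi(x)$. Then $b=\tau\eps\nabla\psi(x)$, and $\Re\ip pb=\tau\eps^2$ by \eqref{tube}. The linear part of $it\theta$ is $\lambda(\ip yp-\ip py)$. Therefore $I(b,q;f,Pa)=\sum_jT_j$, where
\begin{gather*}
T_j=e^{ijt\theta(x)}I(b-jp,\,q-jp;\,f_j,\,P_ja),\\
f_j=f-2ij\eps\big(\theta(y)-\theta(0)-d\theta_0(y)\big),
\end{gather*}
and $d\theta_0$ here denotes the differential of $\theta$ at the origin. All vectors $b,q$ used below have length at most $K_1\eps$, where $K_1$ depends only on $K$ and $\psi$. Put
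\[
e(q)=\eps^{-2}\big(\tfrac12|q|^2-\Re\ip qb\big).
\]
Taking absolute values inside the integral gives $|T_j|\le C(\kappa c)^{|j|}e^{\lambda|q-b|^2}$. So for some $j_0$ depending only on $K$ and $K_1$, the terms with $|j|>j_0$ contribute at most $e^{\kappa(e(q)-1)}$ in all.

Now choose $\delta$ small in terms of $\eta',K_1,j_0$, then $R$ small, and finally $\lambda$ large. The pairs $(f_j,1)$ are tame for $|j|\le j_0$. Proposition~\ref{prop:local}(ii) and \eqref{Pj} give, for these $j$,
\begin{equation}\label{Tj}
\kappa^{-1}\log|T_j|\le e(q)+d_j+\eta',\qquad
d_j=j\tau-\tfrac12j^2|\xi(x)|^2-|j|\sigma.
\end{equation}
Here $d_0=0$, $d_1=\tau-\tau_0+O(\eta')$, and $d_j\le-\frac14$ for all other $j$. Proposition~\ref{prop:local}(i) is also available for $j=0,1$. Indeed $|P_0(x)|\ge\frac12$, $|P_1(x)|\ge c/2$, and the two pairs $(f_j,P_ja/P_j(x))$ are tame, by \eqref{tube} and \eqref{Pj}.

\smallskip\noindent\emph{Step 4: three values of $N$.}
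First take $\tau=\tau_0$, $x=z$ and $q=b$. Then $e(q)=-\frac12\tau_0^2+O(\eta')$, and every $d_j$ is at most $O(\eta')$. By \eqref{sourcelower} and \eqref{Tj},
\begin{equation}\label{Nmid}
N(\tau_0)\ge\tfrac12\tau_0^2-O(\eta').
\end{equation}

Next we claim that
\begin{equation}\label{Nends}
\begin{aligned}
N(\tau_0-h)&\le\tfrac12(\tau_0-h)^2+O(\eta'),\\
N(\tau_0+h)&\le\tfrac12(\tau_0+h)^2-h+O(\eta').
\end{aligned}
\end{equation}
The main terms on the right are positive, since $\tau_0>\frac12$ and $h<\frac18$. We may therefore assume that $\scriptm$ is attained at a point $x\in\Omega$.

For $\tau=\tau_0-h$, apply Proposition~\ref{prop:local}(i) to $T_0$. It yields $q$ with $|q|\le2\delta K_1\eps$ and $|T_0|\ge e^{-\eta'\kappa}$. Then $e(q)=O(\eta')$, and by \eqref{Tj} the other terms are smaller by a factor $e^{-h\kappa/2}$. So $|\sum T_j|\ge\frac12e^{-\eta'\kappa}$.

For $\tau=\tau_0+h$, apply it to $T_1$. It yields $q$ with $|q-p|\le2\delta(K_1+2)\eps$ and $|T_1|\ge e^{-(\sigma+\eta')\kappa}$. Now $e(p)+d_1=-\sigma$, and $d_1$ exceeds every other $d_j$ by at least $h-O(\eta')$. So again the chosen term dominates, and $|\sum T_j|\ge\frac12e^{-(\sigma+\eta')\kappa}$.

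Insert these bounds in \eqref{source}. The last term there is negligible, because $\kappa=o(\lambda)$. If $\chi(z)=0$, it follows that $N(\tau)<0$. Otherwise $x$ is within $O(R)$ of $z$, so that $|b|=(\tau+O(\eta'))\eps$. In the first case we obtain $N(\tau)\le\frac12\tau^2+O(\eta')$. In the second,
\begin{align*}
N(\tau)&\le\sigma+\tfrac12\eps^{-2}|p-b|^2+O(\eta')\\
&=\sigma+\tfrac12-\tau+\tfrac12\tau^2+O(\eta')=\tfrac12\tau^2-h+O(\eta').
\end{align*}
This proves \eqref{Nends}.

By convexity, $2N(\tau_0)\le N(\tau_0-h)+N(\tau_0+h)$. Together with \eqref{Nmid} and \eqref{Nends} this gives $h-h^2\le O(\eta')$, which is false for small $\eta'$.
\end{proof}

\subsection{Choice of frequency and amplitude}

\begin{lemma}\label{lemma:perturb}
Let $\phi,z,z',O',\eta$ be as in Proposition~\ref{prop:lower}, and fix a class $E$. For all large $\lambda$ there is a real analytic function $g=g_\lambda$ such that the kernel of $\phi+g$ satisfies
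\[
\sup_{O'}|B'_\lambda(\cdot,z)|\ge e^{-(1+\eta)\mu(\lambda)\rho(z,z')}.
\]
As $\lambda\to\infty$, $g\to0$ in $C^2$. In case {\rm(F)}, $g\to0$ in $C^{m+2,\omega}$. In case {\rm(S)}, every second partial derivative satisfies $|D_v^k\p^2g|\le o(1)\,k!\,M_k|v|^k$, uniformly in $k$.
\end{lemma}

\begin{proof}
It suffices to obtain the lower bound with a fixed multiple of $\eta$ in place of $\eta$. By \eqref{musize} there is $r\ge\lambda^{-1/2}$ with $2\lambda r+\sqrt{2\lambda H(r)}\le(1+\eta)\mu$, and necessarily $r\to0$. Set
\[
t=\sqrt{8\lambda H(r)}+\eta\mu,\qquad c=E(r)\,e^{-(1+3\eta)tr}\,e^{-\eta t\mu/\lambda},
\]
and define $\eps,\kappa,\sigma$ by the relations in Proposition~\ref{prop:lower}. Then $\eta\mu\le t\le5\mu$, so $\eps\to0$ and $\kappa\to\infty$. Also
\begin{align*}
(\tfrac12+\sigma)\lambda\eps=\frac t4+\frac{2\lambda}t\log\frac1c
&\le(1+3\eta)\big(2\lambda r+\sqrt{2\lambda H(r)}\big)+3\eta\mu\\
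&\le(1+10\eta)\mu.
\end{align*}
This gives $\sigma\le22/\eta$, while the last factor in $c$ gives $\sigma\ge4\eta/5$. The proposition, with $K=22/\eta$, now provides the lower bound for $g=-2\lambda^{-1}c\cos(t\theta)$.

Let $v$ have unit K\"ahler length at $x$. In the complexified chart, consider the points $x+\zeta v+w$ with $\zeta\in\complex$, $|\zeta|\le r$, $w\in\complex^{2n}$ and $|w|\le\eta r/C$. At these points $|\Im\theta|\le(1+3\eta)r$ for large $\lambda$, and hence
\[
|g|\le2\lambda^{-1}E(r)e^{-\eta^2\mu^2/\lambda}=o(1)\,r^2E(r).
\]
Cauchy's estimates in $w$ and $\zeta$ give
\[
|D_v^k\p^2g(x)|\le o(1)\,k!\,r^{-k}E(r),\quad\text{uniformly in }k.
\]
In case (S), $r^{-k}E(r)\le M_k$. In case (F), the derivatives of $g$ of orders $m+2$ and $m+3$ are $o(\omega(r))$ and $o(\omega(r)/r)$ respectively, and those of lower order tend to $0$. The assertion follows from the concavity of $\omega$.
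\end{proof}

\subsection{Proofs of Theorems~\ref{thm:sharp} and~\ref{thm:generic}}
For nonempty sets $O,O'$ in a countable base of $X$, and for $j\ge1$, let $\scripto(O,O',j)$ be the set of metrics for which
\begin{equation}\label{slow}
\log|B_\lambda(z',z)|>-\big(\rho(z,z')+j^{-1}\big)\mu(\lambda)
\end{equation}
for some $\lambda\ge j$ and some $(z,z')\in O\times O'$. For fixed $\lambda$, both sides depend continuously on the metric in the $C^2$ topology, so these sets are open. By Lemma~\ref{lemma:perturb}, applied with a small neighborhood of a point of $O'$, every real analytic metric can be moved into any one of them by a real analytic perturbation which is arbitrarily small in the sense of that lemma.

Suppose that a metric of class $E$ lies in all of these sets. For each $j$, the pairs satisfying \eqref{slow} for some $\lambda\ge j$ form a dense open set. On the intersection of these sets, with the diagonal removed, the upper limit in \eqref{exact} is at least $-\rho$. By Theorem~\ref{thm:main} it equals $-\rho$.

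Enumerate the sets as $\scripto_1,\scripto_2,\dots$. Start from any real analytic metric $\phi_1$; such metrics are dense. Choose real analytic $\phi_{i+1}=\phi_i+g_i\in\scripto_i$, with the quantities $o(1)$ of Lemma~\ref{lemma:perturb} at most $2^{-i}$. Take the increments so small in $C^2$ that the limit $\phi$ is positively curved, is as near $\phi_1$ as desired, and lies in every $\scripto_i$.

In case (F) the series converges in $C^{m+2,\omega}$. In case (S), let $A>1$. For all $i$ beyond some $i_0$, lengths measured by $\phi_i$ are at most $A$ times those measured by $\phi$. Thus the second derivatives of $\sum_{i\ge i_0}g_i$ satisfy \eqref{classS} with respect to $\phi$. So do those of $\phi_{i_0}$, because it is real analytic and $M_k^{1/k}\to\infty$. Hence $(\phi,dV)$ is of class $E$, and Theorem~\ref{thm:sharp} is proved.

For Theorem~\ref{thm:generic}(i), take $m=k-3$ and $\omega(r)=r$. The perturbations in Lemma~\ref{lemma:perturb} then tend to $0$ in $C^k$. So the open sets $\scripto_i$ are dense in the space of $C^k$ metrics, and Baire's theorem applies. For (ii), replace \eqref{slow} by $e^{h(\lambda)\sqrt{\lambda\log\lambda}}|B_\lambda(z',z)|>j$. Since $h\to\infty$, the lemma shows that the resulting open sets are dense in the $C^k$ norm for every $k$, hence dense in $C^\infty$.

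Finally, a fixed smooth volume form can be written as $e^Fd V_0$ with $dV_0$ real analytic. The pairs $(\phi'+F/\lambda,\,e^FdV_0)$ and $(\phi',dV_0)$ define the same inner product on sections of $L^\lambda$, so the norms of their kernels agree up to a bounded factor. As $F/\lambda\to0$ in $C^\infty$, the density statements persist. \qed

\section{Almost holomorphic extensions}

The next lemma is a version of Dyn'kin's construction \cite{dynkin}. We give the proof because the factor $A$ must be arbitrarily close to $1$.

\begin{lemma}\label{lemma:extend}
In case {\rm(S)}, let $A>1$ and $\delta>0$. If $R$ is small enough, there are functions $\tilde f(w,v)$ and $\tilde a(w,v)$, defined for $|w|,|v|\le R$, which equal $f(w)$ and $a(w)$ when $v=0$. They are smooth for $v\ne0$ and continuous, as are the first two $w$-derivatives of $\tilde f$. They satisfy
\begin{equation}\label{ext1}
\|D_w^j\tilde f\|\le\delta(|w|+|v|)^{2-j}\quad(j=0,1,2),\qquad|\tilde a-1|\le\delta,
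\end{equation}
and, for $0<s\le1$, with $D_v$ acting in the variable $w$,
\begin{equation}\label{ext2}
|(\p_s-iD_v)\tilde f(w,sv)|+|(\p_s-iD_v)\tilde a(w,sv)|\le\scriptd(s|v|),
\end{equation}
where $\scriptd(r)=CE(Ar)^{1/A}$.
\end{lemma}

\begin{proof}
Put $A_1=A^{1/3}$. In normalized coordinates, K\"ahler length is nearly Euclidean length on a small ball. So if $F$ is $a$, or a partial derivative of $f$ of order at most two, then $|D_v^kF|\le CA_1^kk!M_k|v|^k$ on such a ball, with Euclidean length on the right.

The numbers $r_k=M_k/M_{k+1}$ decrease to $0$. Let $0\le\vartheta\le1$ be smooth, equal to $1$ on $[0,1/A_1]$ and to $0$ on $[1,\infty)$. Define
\[
\tilde F(w,v)=\sum_{k\ge0}\vartheta_k\,\frac{(iD_v)^kF(w)}{k!},\qquad
\vartheta_k=\vartheta(A_1^2|v|/r_k).
\]
The sum is locally finite for $v\ne0$, and this operation commutes with differentiation in $w$. If $\vartheta_k\ne0$, then $M_j(A_1^2|v|)^j$ is nonincreasing for $j\le k+1$. The $k$th term is therefore at most $CA_1^{-k}M_j(A_1^2|v|)^j$ for every $j\le k$, and
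\[
\tilde F=\sum_{k<j}\frac{(iD_v)^kF}{k!}+O(|v|^j)\quad\text{for each fixed $j$}.
\]
Since $f$ vanishes to third order at $0$, it follows that $\|D_w^j\tilde f\|\le C(|w|+|v|)^{3-j}$ and $|\tilde a-1|\le C(|w|+|v|)$. This gives \eqref{ext1} for small $R$.

Write $r=s|v|$, and evaluate the $\vartheta_k$ at $sv$. Then
\[
s(\p_s-iD_v)\tilde F(w,sv)=\sum_k(s\p_s\vartheta_k)\frac{(iD_{sv})^kF}{k!}
+\sum_k(\vartheta_{k+1}-\vartheta_k)\frac{(iD_{sv})^{k+1}F}{k!}.
\]
A term involving $l$ derivatives of $F$ vanishes unless $A_1^3r\ge r_l$ and, when $l\ge1$, $A_1^2r\le r_{l-1}$. These two inequalities imply that $M_l(A_1^2r)^l\le M_j(A_1^3r)^j$, the first for $j\ge l$ and the second for $j\le l$. So $M_l(A_1^2r)^l\le E(Ar)$, and the term is at most $C(l+1)A_1^{-l}E(Ar)$. The sum is thus $O(E(Ar))$. Finally $1/s\le1/r\le CE(Ar)^{-(1-1/A)}$, because $E(r)=O(r^j)$ for every $j$.
\end{proof}

For a tame pair, let $\tilde f(w,v)$ and $\tilde a(w,v)$ be the values of the holomorphic extensions at the point with real part $w$ and imaginary part $v$. Then \eqref{ext1} holds, and so does \eqref{ext2}, with $\scriptd\equiv0$.

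\section{Proof of Proposition~\ref{prop:local}}\label{sec:proof}

\subsection{Shifting the contour}
Suppose that $\tilde f,\tilde a$ satisfy \eqref{ext1} and \eqref{ext2}. Let $|b|,|q|\le\eps\le\eps_0$, where $\eps_0$ is a small multiple of $R$, and let $\beta\in\complex^n$ satisfy $|\beta|\le2\eps$. Regard $v=-i\beta/2$ as a real vector. For $0\le s\le1$ put
\[
y=w+s\beta/2,\qquad y'=w-s\beta/2,
\]
and define
\begin{gather*}
G_s(w)=U(y)\,\tilde a(w,sv)\,e^{-\lambda[\ip yb-\ip q{y'}+\ip y{y'}+\tilde f(w,sv)]},\\
I_s=(\lambda/\pi)^n\int\chi(w)G_s(w)\,dw.
\end{gather*}
Then $I_0=I(b,q;f,a)$. By \eqref{Ubound} and \eqref{ext1}, $|G_s|$ is at most a constant times
\begin{equation}\label{Gbound}
\exp\lambda\big(-(\tfrac12-3\delta)|y|^2+\Re\ip y{q-b+s\beta}-s\Re\ip q\beta+8\delta\eps^2\big).
\end{equation}
The integral of \eqref{Gbound}, multiplied by $\lambda^n$, is at most $Ce^{\lambda\Gamma(s)}$, where
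\[
\Gamma(s)=\tfrac12|q-b+s\beta|^2-s\Re\ip q\beta+C_0\delta\eps^2.
\]

The operator $\p_s-iD_v$ annihilates $y$ and $\overline{y'}$, hence every holomorphic function of them. So in $(\p_s-iD_v)G_s$ it falls only on $\tilde f$ and $\tilde a$. Integration by parts gives
\[
\frac{dI_s}{ds}=\Big(\frac\lambda\pi\Big)^n\int\big(\chi\,(\p_s-iD_v)G_s-(iD_v\chi)\,G_s\big)\,dw.
\]
On the support of $D_v\chi$, the quantity \eqref{Gbound} is at most $e^{-\lambda R^2/20}$. Therefore
\begin{equation}\label{shift}
|I_1-I_0|\le C\lambda\sup_{0<s\le1}\scriptd(s|\beta|/2)\,e^{\lambda\Gamma(s)}+Ce^{-\lambda R^2/50}.
\end{equation}

Only the boundedness of $\tilde a$, and not its proximity to $1$, has been used so far. To prove (ii), take $\beta=b$. Then $\scriptd\equiv0$ and $|I_1|\le Ce^{\lambda\Gamma(1)}$, which is the asserted bound. The last term of \eqref{shift} is absorbed because $\eps_0$ is small relative to $R$.

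\subsection{The main term}
For (i), take $\eps=|b|$. When $s=1$ we have $w=y-\beta/2$. Expand in $y$:
\[
\tilde f(y-\beta/2,-i\beta/2)=\gamma_0+\ip y{l(\beta)}+\ip{l'(\beta)}y+Q(y).
\]
By \eqref{ext1}, $|\gamma_0|\le\delta|\beta|^2$, $|l|,|l'|\le\delta|\beta|$ and $|Q(y)|\le\delta|y|^2$. The continuous map $\beta\mapsto b+l(\beta)$ sends the ball $|\beta|\le2|b|$ into itself. Let $\beta$ be a fixed point, given by Brouwer's theorem, and set
\[
q=l'(\beta),\qquad\gamma=\gamma_0+\ip q\beta.
\]
Then $|q|,|\beta-b|\le2\delta|b|$ and $|\gamma|\le8\delta|b|^2$. With these choices the linear terms in the exponent cancel, leaving
\[
G_1=e^{-\lambda\gamma}\,U(y)\,e^{-\lambda|y|^2}\,e^{-\lambda Q(y)}\,\tilde a.
\]
Now $|e^{-\lambda Q}\tilde a-1|\le C_0\delta(1+\lambda|y|^2)e^{\delta\lambda|y|^2}$, and $\chi=1$ for $|y|\le R/3$. By \eqref{Ubound} and the mean value property of $U$,
\begin{equation}\label{mainterm}
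|e^{\lambda\gamma}I_1-U(0)|\le C_0\delta+o(1).
\end{equation}
Moreover \eqref{shift} gives
\begin{equation}\label{error}
|e^{\lambda\gamma}(I_1-I_0)|\le C\lambda\sup_s\scriptd(s|\beta|/2)\,e^{\lambda(\frac12(1-s)^2+C_0\delta)|b|^2}+o(1).
\end{equation}
It suffices to show that $|e^{\lambda\gamma}I(b,q;f,a)-U(0)|\le\frac12$. For a tame pair this follows at once, since $\scriptd\equiv0$.

\subsection{Infinite smoothness}
In case (S), choose $A>1$ and $\delta$ so that $A-1+C_0\delta\le\eta^2/16$, where $C_0\ge4$ is the constant in \eqref{error}. Use the extensions of Lemma~\ref{lemma:extend}. Write $\eps_*=\mu/\lambda$, so that $|b|\le(1-\eta)\eps_*$. The definition \eqref{mudef} implies that
\[
H(r)\ge\tfrac12\lambda(\eps_*-2r)^2\quad\text{whenever }0<2r\le\eps_*.
\]
For $r=As|\beta|/2$ we have $\eps_*-2r\ge(1-s)|b|+\eta\eps_*/2$. Hence
\[
A^{-1}H(r)\ge\tfrac12\lambda(1-s)^2|b|^2+\big(\tfrac18\eta^2-(A-1)\big)\lambda\eps_*^2.
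\]
The right side of \eqref{error} is therefore at most $C\lambda e^{-\eta^2\mu^2/16\lambda}+o(1)$. This tends to $0$ by \eqref{muS}.

\subsection{Finite smoothness}
In case (F), let $f_1$ and $a_1$ be the Taylor polynomials of $f$ and $a$ at $0$, of degrees $m+2$ and $m$. They form a tame pair if $R$ is small. Choose $q$ and $\gamma$ for this pair, so that $|e^{\lambda\gamma}I(b,q;f_1,a_1)-U(0)|\le C_0\delta+o(1)$.

Taylor's theorem gives $|f-f_1|\le C|y|^2E(|y|)$ and $|a-a_1|\le CE(|y|)$. Since $E(|y|)\le(1+\sqrt\lambda|y|)^{m+1}E(\lambda^{-1/2})$, we obtain
\[
|e^{-\lambda f}a-e^{-\lambda f_1}a_1|\le C(1+\lambda|y|^2)E(|y|)e^{\delta\lambda|y|^2}
\le CE(\lambda^{-1/2})e^{2\delta\lambda|y|^2}.
\]
Integrating against the remaining factors, and writing $H_0=H(\lambda^{-1/2})$, we find that
\[
\big|e^{\lambda\gamma}\big(I(b,q;f,a)-I(b,q;f_1,a_1)\big)\big|
\le C\exp\big(-H_0+(\tfrac12+C_0\delta)\lambda|b|^2\big).
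\]
By \eqref{mudef} with $r=\lambda^{-1/2}$, $\lambda|b|^2\le(1-\eta)^2(2+\sqrt{2H_0})^2$. Since $H_0\to\infty$, the right side above tends to $0$, provided that $\delta$ is small in terms of $\eta$. This completes the proof. \qed

\end{document}
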